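# Quantum Speed Limit Bounds that Determine the Non-Markovianity of an Open Evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Speed Limit (QSL) times are generally believed not to reveal whether an open evolution is Markovian. The evidence comes from individual trajectories and particular models. Here we regard each of the common QSL times as a function of the initial state and decide whether this function determines non-Markovianity, for all finite-dimensional evolutions that are analytic in time. For the bounds based on operator norms or on quantumness it does not: a Markovian and a non-Markovian evolution can share these bounds for every state and time, even with an ancilla. Each of the two bounds based on the quantum Fisher information, however, determines the dynamical map up to a time-dependent unitary frame. It therefore fixes the information backflow, the divisibility and all the canonical decay rates. The only exception is the depolarizing evolution of a qubit. In the damped Jaynes-Cummings model, seven generic values of either bound suffice.

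## I. Introduction

Bounds on the speed of a quantum evolution are a basic tool in quantum control, metrology and computation. When the system is open, they also depend on the environment, and one may ask how much they tell us about it.

The QSL theory of Mandelstam and Tamm [1] and Margolus and Levitin [2] has several extensions to non-unitary dynamics. The approach of Taddei *et al.* [3] uses the quantum Fisher information and yields two times, $\tau^{min}_t$ and $\tau^{av}_t$. Deffner and Lutz [4] obtained $\tau^{op,hs,tr}_t$ from operator norms. Jing, Wu and del Campo [5] obtained $\tau^{quant}_t$ from a measure of quantumness.

A link with memory effects was proposed in [4]. For the excited state of the resonant damped Jaynes-Cummings (DJC) model, Xu *et al.* [6] expressed $\tau^{op}_t$ through the information backflow. Mirkin, Toscano and Wisniacki [7] then compared all the above bounds in the detuned model. They singled out $\tau^{min}_t$ for its long-time behaviour. They also found numerically that small QSL times occur without memory effects, and concluded that non-Markovianity cannot be inferred from any of the bounds.

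Later work reinforced this view. Teittinen *et al.* [8,9] showed that the tightness of $\tau^{op}_t$ for a qubit has no general relation to backflow or divisibility. Cai, Govindarajan and Junge [10] proved that, under mild assumptions, any single trajectory is generated by some Markovian master equation. They also exhibited large families of trajectories with a common Markovian explanation. These works leave open whether a QSL time determines non-Markovianity when the initial state is varied freely. This is not a form of process tomography, because the evolved states, the distances and the speeds are all unknown. For each initial state and time, one is given a single number that compares a distance with a length.

Here we answer this question for analytic evolutions in any finite dimension. For the norm and quantumness bounds, the conclusion of [7] holds even when all states, times and ancillas are used (Theorem 1). For $\tau^{min}_t$ and $\tau^{av}_t$ it is reversed (Theorem 2).

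Section II recalls the bounds and Section III the DJC model. Section IV contains the results and their proofs, and Section V discusses their scope.

## II. QSL bounds for open evolutions

An *evolution* is a family $\Lambda_t$, $0\le t<t_f\le\infty$, of quantum channels on a $d$-level system, with $\Lambda_0=\mathrm{id}$ and $\Lambda_t\not\equiv\mathrm{id}$. We always assume that it is real-analytic in $t$, including at $t=0$. This covers Lindblad semigroups, reduced dynamics with a finite environment and a fixed Hamiltonian, and the DJC model. We write $\rho_t=\Lambda_t\rho$.

An evolution is CP-divisible if, for all $t\ge s$, $\Lambda_t$ is $\Lambda_s$ followed by a channel [11]. It has information backflow if the trace distance between two evolved states increases at some time [12]. CP-divisibility excludes backflow.

### A. Bounds from the quantum Fisher information

Let $J_\rho(S)=\rho S+S\rho$. In an eigenbasis of $\rho$, with eigenvalues $p_i$, the Bures metric is

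$$
g_\rho(X)=\tfrac12\mathrm{Tr}\,[X J_\rho^{-1}X]=\frac12\sum_{i,j}\frac{|X_{ij}|^2}{p_i+p_j}. \tag{1}
$$

The squared speed $v_t^2=g_{\rho_t}(\dot\rho_t)$ is one quarter of the quantum Fisher information. The fidelity, the geodesic distance and the path length are

$$
F_t=\mathrm{Tr}\sqrt{\sqrt\rho\,\rho_t\sqrt\rho},\qquad L_t=\arccos F_t,\qquad \ell_t=\int_0^t v_s\,ds .
$$

The inequality $L_t\le\ell_t$ gives two lower bounds on $t$ [3,7], defined by

$$
\ell_{\tau^{min}_t}=L_t,\qquad \tau^{av}_t=t\,L_t/\ell_t. \tag{2}
$$

### B. Bounds from operator norms and quantumness

The bounds of [4], for pure $\rho$, and of [5] are

$$
\tau_t^{op,hs,tr}=\frac{t\,\mathrm{Tr}[\rho(\rho-\rho_t)]}{\int_0^t\|\dot\rho_s\|_{op,hs,tr}\,ds},\qquad
\tau_t^{quant}=\frac{t\,\|[\rho,\rho_t]\|_{hs}}{\int_0^t\|[\rho,\dot\rho_s]\|_{hs}\,ds}. \tag{3}
$$

States for which a bound is undefined are ignored throughout.

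## III. The damped Jaynes-Cummings model

Consider a qubit coupled with strength $\gamma_0$ to a zero-temperature Lorentzian reservoir of width $\lambda$ and detuning $\delta$. Its evolution is [7,13]

$$
\rho_{ee}\mapsto|G(t)|^2\rho_{ee},\qquad \rho_{eg}\mapsto G(t)\rho_{eg},
$$

$$
\ddot G+(\lambda-i\delta)\dot G+\tfrac12\gamma_0\lambda\,G=0,\qquad G(0)=1,\quad \dot G(0)=0. \tag{4}
$$

The decay rate is $\gamma_t=-2\,\mathrm{Re}(\dot G/G)$. We need two properties of the regime

$$
\delta\neq0,\qquad \gamma_0+|\delta|<\lambda/2. \tag{5}
$$

First, *the evolution is CP-divisible*. The function $u=-\dot G/G$ satisfies

$$
\dot u=\tfrac12\gamma_0\lambda-(\lambda-i\delta)u+u^2,\qquad u(0)=0 .
$$

On the circle $|u|=\gamma_0$ we have $d|u|/dt\le\gamma_0(\gamma_0-\lambda/2)<0$, so $|u|\le\gamma_0$ at all times. Whenever $\mathrm{Re}\,u=0$, it follows that $\mathrm{Re}\,\dot u\ge\gamma_0(\lambda/2-|\delta|-\gamma_0)>0$. Hence $\gamma_t=2\,\mathrm{Re}\,u\ge0$.

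Second, *$G$ tends to zero and takes positive and negative real values at arbitrarily late times*. The characteristic roots of (4) have a positive product, so they can be written $r_1e^{i\chi}$ and $r_2e^{-i\chi}$. Their sum gives $(r_1+r_2)\cos\chi=-\lambda$ and $(r_1-r_2)\sin\chi=\delta\ne0$. The roots are therefore non-real, with distinct negative real parts. Both occur in $G$, and the dominant one makes $G$ spiral into the origin.

## IV. Results: what the QSL bounds determine

### A. The norm and quantumness bounds

**Theorem 1.** *For $0<q<1$, the evolutions $\Lambda_t$ and*

$$
\Lambda^{(q)}_t=(1-q)\,\mathrm{id}+q\Lambda_t
$$

*have the same bounds (3) for all initial states and times, also in the presence of any ancilla. For the DJC model in the regime (5), $\Lambda_t$ is CP-divisible, while every $\Lambda_t^{(q)}$ has information backflow. In every dimension there is also a pair whose total backflows are zero and infinite.*

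*Proof.* With or without an ancilla, the mixture multiplies $\rho_t-\rho$ and $\dot\rho_t$ by $q$. This factor cancels in (3).

In the DJC model, the eigenstates of $\sigma_x$ evolve under $\Lambda^{(q)}_t$ into states at trace distance $|1-q+qG(t)|$. By Section III, this is smaller than $1-q$ at arbitrarily late times, and also larger than $1-q$ at arbitrarily late times. So it is not monotonic.

For the last statement, let $\Lambda_t$ be generated by a Hamiltonian with eigenstates $|0\rangle,|1\rangle$ separated by a gap $\Delta\neq0$. Under $\Lambda^{(q)}_t$, the states $(|0\rangle\pm|1\rangle)/\sqrt2$ are at trace distance $|1-q+qe^{i\Delta t}|$, which is periodic and not constant. ∎

It is known that mixing can create memory effects [14]. The point here is that this particular mixture is invisible to the bounds (3).

### B. The Fisher information bounds

Primes will always refer to a second evolution $\Lambda'_t$. We call $\Lambda$ and $\Lambda'$ *frame equivalent* if $\Lambda'_t=W_t\Lambda_t$ for all $t$, where $W_t(X)=U_tXU_t^\dagger$ is an analytic family of unitary conjugations. A qubit evolution is *depolarizing* if it acts on Bloch vectors as $\mathbf r\mapsto f(t)\mathbf r$.

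**Theorem 2.** *Let $\tau$ be either $\tau^{min}$ or $\tau^{av}$. Suppose that, for every $\rho$ in some nonempty open set of states, $\tau_t(\rho)=\tau'_t(\rho)$ for all sufficiently small $t>0$. Then either $\Lambda$ and $\Lambda'$ are frame equivalent, or $d=2$ and both are depolarizing.*

Frame equivalent evolutions have the same trace distances between evolved states and the same divisibility properties. Their generators $\mathcal G_t=\dot\Lambda_t\Lambda_t^{-1}$ are related by $\mathcal G'_t=W_t\mathcal G_tW_t^{-1}+\dot W_tW_t^{-1}$, and the last term is Hamiltonian. So they also have the same canonical decay rates [15]. Thus $\tau$ determines the non-Markovianity measures of [11,12,15].

Neither qualification in the theorem can be dropped. The unitary evolutions generated by $H$ and $-H$ have the same $L_t$ and $\ell_t$, so the frame is not determined. The depolarizing evolutions with $f=e^{-t}$ and $f=(4e^{-t}-1)/3$ both move states monotonically along diameters, which are geodesics, so both have $\tau_t=t$. Only the second has backflow. The same mechanism was noticed for $\tau^{op}$ in [8]. The exception disappears when an idle qubit is added, since then $d=4$.

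The proof occupies Sections IV C to IV E. The Taylor coefficients of $\tau_t$ are rational in $\rho$, so the hypothesis extends to matrices that are not positive. On such matrices $\tau_t$ has singularities from which the dynamics can be recovered.

### C. Short-time series and the boundary of the state space

Write

$$
\Lambda_t=\mathrm{id}+t^a\mathcal K+O(t^{a+1}),\qquad \mathcal K\ne0,\quad a\geq1 .
$$

We call $\mathcal K$ the *onset*. It is *Hamiltonian* if $\mathcal K=-i[H,\cdot]$, and *dissipative* otherwise. It annihilates some state, namely any limit point of fixed states of $\Lambda_t$ as $t\to0$.

For $\rho>0$ we have $F_t=\mathrm{Tr}\,Y_t$, where $Y_t^2=\rho\rho_t$ and $Y_0=\rho$. This equation is solved order by order by inverting $J_\rho$. Hence $F_t$ and $v_t^2$ define convergent series in $t$ for every Hermitian $\rho$ with $J_\rho$ invertible. Their coefficients are rational in $\rho$ and homogeneous of degree one. With $w(\rho)=g_\rho(\mathcal K\rho)$,

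$$
2(\mathrm{Tr}\rho-F_t)=w\,t^{2a}+\dots,\qquad v_t^2=a^2w\,t^{2a-2}+\dots \tag{6}
$$

If $\mathrm{Tr}\rho=1$ and $w\neq0$, both $L_t$ and $\ell_t$ have the form $\sqrt w\,t^a(1+\dots)$. Equation (2) then defines a convergent series $\tau_t=t+\dots$ whose coefficients are rational in $\rho$.

Rational functions that agree on an open set are identical. The hypothesis of Theorem 2 therefore implies:

> **(R)** The series $\tau_t(\rho)$ and $\tau'_t(\rho)$ coincide for every Hermitian $\rho$ of unit trace with $J_\rho$ invertible and $ww'\neq0$.

Let $\mathcal B$ be the connected analytic manifold of states of rank $d-1$. For $\sigma\in\mathcal B$, let $\phi$ be a unit vector in its kernel. Put $W_t=\Lambda'_t\Lambda_t^{-1}$.

**Lemma 1.**

(a) *Let $W$ be a trace- and Hermiticity-preserving linear map, sufficiently close to the identity. If $\det W\sigma=0$ on a nonempty open subset of $\mathcal B$, then $W$ is a unitary conjugation.*

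(b) *Let $\mathcal G$ preserve Hermiticity and have traceless outputs. If $\langle\phi|\mathcal G\sigma|\phi\rangle=0$ on $\mathcal B$, then $\mathcal G$ is Hamiltonian.*

(c) *If $W_t$ is a unitary conjugation along a sequence $t\to0^+$, then $\Lambda$ and $\Lambda'$ are frame equivalent.*

*Proof.* (a) The determinant is irreducible, and the cone over an open subset of $\mathcal B$ is Zariski dense in its zero set. So $\det WX=c\det X$, with $c\neq0$ because $W$ is invertible. By Frobenius' theorem [16], a linear map with this property has the form $X\mapsto AXB$ or $X\mapsto AX^TB$. Trace preservation gives $B=A^{-1}$, and Hermiticity preservation then makes $A^\dagger A$ a scalar. The maps $X\mapsto UX^TU^\dagger$ form a compact set that does not contain the identity, so they are excluded.

(b) The adjugate of $\sigma$ is proportional to $|\phi\rangle\langle\phi|$. As in (a), $\mathrm{Tr}[\mathrm{adj}(X)\,\mathcal GX]=c\det X$. Hence $\det(e^{s\mathcal G}X)=e^{cs}\det X$, and (a) applies to $e^{s\mathcal G}$ for small $s$.

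(c) The family $W_t$ is meromorphic in $t$ and analytic at $0$. The identity $W_t(XY)=W_t(X)W_t(Y)$ thus extends from the sequence to all $t$ where $\Lambda_t$ is invertible. There $W_t$ is a $*$-automorphism, hence a unitary conjugation. Since $W_t$ is then bounded, its singularities are removable. ∎

**Lemma 2.** *If the series $v_t^2$ and $v_t'^2$ coincide for all $\rho>0$, then $\Lambda$ and $\Lambda'$ are frame equivalent.*

*Proof.* For each small $t$ we have an identity of rational functions of $\sigma=\Lambda_t\rho$,

$$
g_\sigma(\mathcal G_t\sigma)=g_{W_t\sigma}(\mathcal G'_tW_t\sigma).
$$

Suppose that $\mathcal G_t$ is not Hamiltonian along a sequence $t\to0^+$. By Lemma 1(b) and analyticity, $\langle\phi|\mathcal G_t\sigma|\phi\rangle\ne0$ on a dense open subset of $\mathcal B$. By (1), the left side diverges as such a point is approached from the interior. So $J_{W_t\sigma}$ is singular there.

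Restrict to those $\sigma$ whose nonzero eigenvalues exceed $1/d$. As $W_t$ is close to the identity, $J_{W_t\sigma}$ can be singular only if $\det W_t\sigma=0$. Lemma 1(a,c) gives the claim.

The same argument applies with the evolutions exchanged. In the remaining case both are unitary for small $t$, and Lemma 1(c) applies directly. ∎

### D. Proof when both onsets are dissipative

Positivity of $\Lambda_t$ gives $\Gamma(\sigma):=\langle\phi|\mathcal K\sigma|\phi\rangle\ge0$ on $\mathcal B$. By Lemma 1(b) and analyticity, we can fix $\sigma\in\mathcal B$ with $\Gamma(\sigma)>0$ and $\Gamma'(\sigma)>0$. In this subsection all matrices are Hermitian, have unit trace and lie close to $\sigma$.

**Geometry near the boundary.** The smallest eigenvalue $p$ is analytic near $\sigma$, and we complete it to analytic coordinates $(p,\xi)$. Separating its term in (1) gives

$$
g=\frac{dp^2}{4p}+h,
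$$

where $h$ is analytic and positive definite on traceless matrices.

A product $\rho\tilde\rho$ has one eigenvalue near zero, equal to $\det\rho\det\tilde\rho$ divided by the product of the others. Writing $p(\rho)=x_0^2$ and $p(\tilde\rho)=x^2$, we obtain

$$
g=dx^2+h,\qquad F(\rho,\tilde\rho)=P+x_0x\,Q. \tag{7}
$$

Here $P$ and $Q>0$ are real-analytic in $(\rho,\tilde\rho)$. Thus $g$ is a regular metric across $x=0$. For a qubit this is the familiar picture of the state space as half of a three-sphere [17]. In general it corresponds to the reflection of Bures geodesics at the boundary [18].

The distance $\arccos F$ has unit gradient in $\tilde\rho$, that is,

$$
g^{-1}(dF,dF)=1-F^2. \tag{8}
$$

This analytic identity survives the substitution $x=iy$, $x_0=iy_0$, which describes matrices with $p=-y^2\le0$. Then $F=P-y_0yQ$, and the metric $g=-dy^2+h$ is *Lorentzian*.

**Trajectories that start outside the state space.** Since $\Gamma(\sigma)>0$, there are $t_0,c_1,c_2>0$ such that

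$$
\frac{d}{dt}p(\rho_t)\ge c_1t^{a-1},\qquad h(\dot\rho_t)\le c_2t^{2a-2} \tag{9}
$$

for $0<t<t_0$ and all $\rho$ near $\sigma$. Take $p(\rho)=-y_0^2$ with $y_0>0$ small. The trajectory enters the state space at a time $t_*(\rho)<t_0$, which is continuous in $\rho$.

For $|y|<y_0$, define $t(y)\in(0,t_*]$ by $p(\rho_{t(y)})=-y^2$. This function is even and analytic. Let $\mathcal C$ be the curve $y\mapsto(y,\xi(\rho_{t(y)}))$, traversed from $y_0$ to $-y_0$. Its first half is the trajectory, and its second half is the mirror image. By (9), its tangent has squared norm $-1+O(y^2)$, so $\mathcal C$ is timelike. Let $\hat\ell$ be its proper time.

For small $y_0$ we have $w(\rho)<0$, so by (6) $F$ initially increases from $1$. Write $F=\cosh\hat L$. By (8), $d\hat L$ is a unit timelike covector wherever $F>1$. The reverse Cauchy-Schwarz inequality gives $|d\hat L/d\hat\ell|\ge1$, and by continuity

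$$
d\hat L/d\hat\ell\ge1\quad\text{along all of }\mathcal C. \tag{10}
$$

In particular $F$ stays above $1$, and $\hat L$ and $\hat\ell$ are analytic in $y\in(-y_0,y_0)$. The series of Section IV C are $L=i\hat L$ and $\ell=i\hat\ell$, so $\tau$ is given by (2) with hats.

**First case: $\tau_t-t$ is not the zero series for some $\rho$.** It is then nonzero for a dense set of $\rho$. For these, (10) implies $\hat L>\hat\ell$ everywhere on $\mathcal C$ after the initial point, including the final point. We claim that the series $\tau_t(\rho)$ determines $t_*(\rho)$.

For $\tau^{min}$, the inverse series is the germ of $s\mapsto\hat L^{-1}(\hat\ell_s)$, which is analytic on $(0,t_*)$. As $s\to t_*$, its value tends to an interior point of $(0,t_*)$, because $\hat\ell_{t_*}<\hat L_{t_*}$. Meanwhile $d\hat\ell_s/ds\to\infty$. Its derivative thus diverges, and $t_*$ is its first positive singularity.

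For $\tau^{av}$, the ratio $\hat L/\hat\ell$ is analytic in $t\in(0,t_*)$. Suppose it extended analytically to $t_*$. As a function of $y$ it would then be even near $0$, and hence on all of $(-y_0,y_0)$. But it tends to $1$ at $y_0$ and to a value larger than $1$ at $-y_0$. So again $t_*$ is the first positive singularity.

By (R) and continuity, $t_*(\rho)=t'_*(\rho)$ for all $\rho$ near $\sigma$ with $p(\rho)<0$. For small $t>0$ and $\tilde\sigma\in\mathcal B$ near $\sigma$, take $\rho=\Lambda_t^{-1}\tilde\sigma$. By (9), $t_*(\rho)=t$. Hence $\det W_t\tilde\sigma=\det\Lambda'_t\rho=0$, and Lemma 1(a,c) gives frame equivalence.

**Second case: $\tau_t=t$ for all $\rho$.** For $\rho>0$ near $\sigma$, analyticity in $t$ gives $L_t=\ell_t$ on $(0,t_0)$, provided $t_0$ is small. By Fatou's lemma, $\ell_t\le L_t$ also for $\rho\in\mathcal B$ near $\sigma$. The trajectory of such a $\rho$ is therefore a shortest curve, hence a geodesic of the regular metric (7). It leaves in the direction $\partial_x$, since $x\simeq\sqrt{\Gamma(\rho)}\,t^{a/2}$ while $\xi$ changes by $O(t^a)$.

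The curve $\cos^2\!\chi\,\rho+\sin^2\!\chi\,|\phi\rangle\langle\phi|$ has length and distance from $\rho$ both equal to $\chi$. It also leaves in the direction $\partial_x$. By uniqueness of geodesics,

$$
\Lambda_t\rho\in\mathrm{span}\{\rho,|\phi\rangle\langle\phi|\}.
$$

By analyticity this holds for all $t$ and all $\rho\in\mathcal B$. By continuity it holds for $\rho=|\psi\rangle\langle\psi|$ and every $\phi\perp\psi$.

For $d\ge3$, two different choices of $\phi$ force $\Lambda_t=\mathrm{id}$, which is excluded. For $d=2$, write the evolution as $\mathbf r\mapsto M_t\mathbf r+\mathbf c_t$. Then $M_t\mathbf n+\mathbf c_t$ is parallel to $\mathbf n$ for every unit vector $\mathbf n$. Comparing $\pm\mathbf n$ gives $\mathbf c_t=0$, and then $M_t$ is a scalar. So $\Lambda$ is depolarizing, and the same argument applies to $\Lambda'$. ∎

### E. Proof when one onset is Hamiltonian

Let $\mathcal K=-i[H,\cdot]$, with $\mathcal K'$ arbitrary. We now send $\rho$ to infinity along a line

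$$
\rho=\rho_1+X/\eta,\qquad \mathrm{Tr}X=0,\qquad\eta\to0 .
$$

For $d\ge3$, let $\rho_1$ be a state with $\mathcal K'\rho_1=0$, let $J_X$ be invertible, and put $\nu=1$. For $d=2$, let $\rho$ have Bloch vector $\mathbf n/\eta$ with $|\mathbf n|=1$, and put $\nu=2$. Define

$$
D=\eta^\nu(1-\cos\nu L),\qquad V=\eta^\nu(\nu v)^2 .
$$

Both are power series in $(t,\eta)$. For $d\ge3$ this follows from homogeneity, since $\eta\rho=X+\eta\rho_1$. For $d=2$, put $\mathbf z=M_t\mathbf n+\eta\mathbf c_t$. The formulas

$$
\cos2L=\mathbf r\cdot\mathbf r_t+\sqrt{(1-r^2)(1-r_t^2)},\qquad 4v^2=|\dot{\mathbf r}_t|^2+\frac{(\mathbf r_t\cdot\dot{\mathbf r}_t)^2}{1-r_t^2},
$$

with the root equal to $1-r^2$ at $t=0$, give

$$
D=\frac{|\mathbf n\times\mathbf z|^2-\eta^2|\mathbf z-\mathbf n|^2}{\mathbf n\cdot\mathbf z-\eta^2+\sqrt{(1-\eta^2)(z^2-\eta^2)}},\qquad
V=\frac{|\mathbf z\times\dot{\mathbf z}|^2-\eta^2|\dot{\mathbf z}|^2}{z^2-\eta^2}. \tag{11}
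$$

By (6), with $\omega(\eta)=\nu^2\eta^\nu w(\rho)$,

$$
2D=t^{2a}[\omega(\eta)+O(t)],\qquad V=a^2t^{2a-2}[\omega(\eta)+O(t)] .
$$

Given a rational $\mu>0$, substitute $t\to\varepsilon t$ and $\eta\to\varepsilon^\mu$ in a series $f$. We call the lowest exponent of $\varepsilon$ the *weight* of $f$, and its coefficient $f_0(t)$ the *leading part*. For a power series in $(t,\eta)$, the leading part is a polynomial.

**Lemma 3.** *For an open set of directions $X$, we have $\omega(0)\ne0$ and one of the following holds.*

(i) *$\omega'(0)\neq0$.*

(ii) *There is $k\in\{1,2,\dots,\infty\}$ such that $\eta^{-\nu}D'$ has positive weight for every $\mu\le k$. Moreover, if $k<\infty$ and $\mu=k$, then $D'_0$ has a simple root.*

*Proof for $d\ge3$.* Let $X_\psi=|\psi\rangle\langle\psi|-\mathbb 1/d$, for which $J_{X_\psi}$ is invertible. If $\psi$ is not an eigenvector of $H$, then (1) gives $\omega(0)>0$ at $X_\psi$. Being rational in $X$, $\omega(0)$ is generically nonzero. Likewise (i) holds generically, unless $\omega'(0)$ vanishes for all $X$. In that case $\mathcal K'\rho_1=0$ gives

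$$
\omega'(\eta)=-\eta\,\mathrm{Tr}(\rho_1S_X^2)+O(\eta^2),\qquad S_X=J_X^{-1}\mathcal K'X .
$$

We show that $\mathrm{Tr}(\rho_1S_X^2)\not\equiv0$. Otherwise $S_X\varphi=0$ for all $X$, where $\varphi$ is a fixed unit vector in the support of $\rho_1$. Take an orthonormal basis in which all $\varphi_j\neq0$, and $X=\mathrm{diag}(p_j)$. For each $i$,

$$
\sum_j\frac{(\mathcal K'X)_{ij}\,\varphi_j}{p_i+p_j}=0 .
$$

For $d\ge3$ the denominators are pairwise non-proportional linear forms on the hyperplane $\sum_jp_j=0$. Each must therefore divide its numerator, which is also linear. So $S_X$ is the same for all $X$ diagonal in this basis.

By continuity, $S_{X_{\psi_1}}=S_{X_{\psi_2}}$ whenever $\psi_1\perp\psi_2$. Any two vectors are orthogonal to a common third one, so $S_{X_\psi}=S$ is constant. The $X_\psi$ span the traceless matrices, and hence $\mathcal K'X=SX+XS$ on them. Taking traces shows that $S$ is a scalar, and $S\varphi=0$ gives $S=0$. Together with $\mathcal K'\rho_1=0$, this gives $\mathcal K'=0$, a contradiction.

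For generic $X$ we therefore have

$$
D'=t^{2a'}(b_1\eta+b_2t^k+\dots),\qquad b_1b_2\neq0,
$$

where each omitted term is divisible by $\eta^2$, $\eta t$ or $t^{k+1}$. If $D'$ vanishes at $\eta=0$, the term $b_2t^k$ is absent and we set $k=\infty$. This proves (ii).

*Proof for $d=2$.* Write $M_t=\mathbb 1+t^aK+\dots$ and $\mathbf c_t=t^a\mathbf c+\dots$. By (11), $\omega(0)=|\mathbf n\times K\mathbf n|^2$. This is generically nonzero, since $K$ is antisymmetric and nonzero.

If $\omega'(0)\equiv0$, then $K'=-\zeta\mathbb 1$. Positivity gives $|\mathbf c'|\le\zeta$, so $\zeta>0$ and $|\mathbf n\times\mathbf c'|<\zeta$ for generic $\mathbf n$. Write $\mathbf n\times M'_t\mathbf n=t^{a'+k}\mathbf m+\dots$ with $\mathbf m\neq0$, or set $k=\infty$ if this vector vanishes identically. By (11), $D'$ has weight $2a'+2\mu$ for $\mu\le k$. For $\mu=k$,

$$
D'_0=\tfrac12t^{2a'}\left(|t^k\mathbf m+\mathbf n\times\mathbf c'|^2-\zeta^2\right).
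$$

The bracket is a quadratic in $t^k$ with real roots of opposite signs. Its roots in $t$ are therefore simple. ∎

**The leading part of $\tau$.** Fix a direction given by Lemma 3. Put $\kappa=\eta^{\nu/2}$ and $C=\sqrt{\omega(0)}$, which may be imaginary. The series

$$
A=\kappa\nu\ell=\int_0^t\sqrt V,\qquad B=\sqrt{2D}
$$

both have the form $Ct^a[1+O(t,\eta)]$, and

$$
\Theta:=\kappa\nu L=2\kappa\arcsin(B/2\kappa).
$$

Let $\mu_0=2a/\nu$. For $\mu<\mu_0$ we have $\Theta_0=A_0$, so the leading part of $\tau$ is $\tau_0=t$. For $\mu=\mu_0$, put $s=Ct^a/2$ and $\theta=\arcsin s$. Then $A_0=2s$ and $\Theta_0=2\theta$, so

$$
\tau_0^{min}=t\,(\theta/s)^{1/a},\qquad \tau_0^{av}=t\,\theta/s. \tag{12}
$$

Both functions are transcendental, because $\theta$ is.

**Constraints on $\Lambda'$.** By (R), the same series $\tau$ satisfies (2) for $\Lambda'$. Differentiating and squaring gives

$$
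\begin{aligned}
&V'(\tau,\eta)\,\dot\tau^2\,D'\,(2-\eta^{-\nu}D')=\dot D'^2 &&\text{for }\tau^{min},\\
&\dot N^2=4NV',\qquad N=(t\Theta'/\tau)^2 &&\text{for }\tau^{av}.
\end{aligned}
$$

Here $\Theta'^2=2D'[1+O(\eta^{-\nu}D')]$. Suppose that $\mu\le\mu_0$ and that $\eta^{-\nu}D'$ has positive weight. The leading parts then satisfy

$$
\begin{aligned}
&2V'_0(\tau_0)\,\dot\tau_0^2\,D'_0=\dot D_0'^2 &&\text{for }\tau^{min},\\
&\dot N_0^2=4N_0V'_0,\qquad N_0=2t^2D'_0/\tau_0^2 &&\text{for }\tau^{av}.
\end{aligned} \tag{13}
$$

We draw two consequences.

*(I) If $\mu<\mu_0$, then $D'_0$ has no simple root.* Indeed, both lines of (13) reduce to $\dot D_0'^2=2V'_0D'_0$.

*(II) The case $\mu=\mu_0$ is impossible.* For $\tau^{min}$, (12) gives $\dot\tau_0^2=(t/\tau_0)^{2a-2}/(1-s^2)$, so

$$
\frac{V'_0(\tau_0)}{\tau_0^{2a-2}}=\frac{(1-s^2)\,\dot D_0'^2}{2\,t^{2a-2}D'_0}.
$$

The right side is a rational function of $t$ that grows like $t^{\deg D_0'}$, so it is not constant. This would make $\tau_0$ algebraic. For $\tau^{av}$, put $\Pi=2s^2D'_0$. Then (13) reads

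$$
(\dot\Pi\theta-2\Pi\dot\theta)^2=4\Pi V'_0\theta^4 .
$$

Since $\dot\theta$ is algebraic, this is a polynomial equation for $\theta$ with algebraic coefficients. Its constant term $4\Pi^2\dot\theta^2$ is nonzero, so $\theta$ would be algebraic.

Alternative (ii) of Lemma 3 is now excluded: by (II) if $k\ge\mu_0$, and by (I) with $\mu=k$ otherwise. Hence $\omega'(0)\ne0$, and the two evolutions play symmetric roles. If $a'>a$, then $\eta^{-\nu}D'$ has weight $2a'-2a>0$ at $\mu_0$, contrary to (II). By symmetry, $a'=a$. Finally, $\theta/s=1+C^2t^{2a}/24+\dots$, so (12) gives $C'^2=C^2$. We choose the root $C'=C$.

**Equality to all orders.** Take $\mu=\mu_0$ and suppose that $A'-A$ and $B'-B$ are not both zero. Let $m>a$ be the smaller of their weights. Let $\alpha(t)$ and $\beta(t)$ be their respective parts of weight $m$. These are polynomials that vanish at $0$ and are not both zero. The difference $\Theta'-\Theta$ has no terms of lower weight, and its part of weight $m$ is $\beta/\sqrt{1-s^2}$.

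For $\tau^{min}$ we have $(A'-A)(\tau,\eta)=\Theta'-\Theta$. For $\tau^{av}$ we have $\Theta(A'-A)=A(\Theta'-\Theta)$. Their lowest-weight parts are, respectively,

$$
\alpha(\tau_0)=\frac{\beta}{\sqrt{1-s^2}},\qquad \theta\,\alpha=\frac{s\,\beta}{\sqrt{1-s^2}} .
$$

In either case, transcendence forces $\alpha=0$ and then $\beta=0$, a contradiction.

Thus $A'=A$ and $V'=V$. Every Taylor coefficient of $v_t^2-v_t'^2$ is a rational function of $\rho$ that vanishes on an open family of lines through $\rho_1$, so it vanishes identically. Lemma 2 completes the proof of Theorem 2. ∎

### F. Consequences for the DJC model

In the DJC model, $G=1-\gamma_0\lambda t^2/4+\dots$. The onset is amplitude damping with $a=2$, and the evolution is not depolarizing. By Theorem 2, any evolution with the same $\tau^{min}$ or $\tau^{av}$ has the same decay rate $\gamma_t$ at all times, whether or not it comes from this model. In particular, either bound separates the DJC pair of Theorem 1.

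Section IV D also gives an inversion formula. Take a generic $\rho$ slightly outside the Bloch ball, away from the ground state, and read $t_*$ from the first singularity described there. The condition $\det\rho_{t_*}=0$ is

$$
|G(t_*)|^2=1+\frac{\det\rho}{\rho_{ee}^2}.
$$

Varying $\rho$ gives $|G|^2$ on an interval, and hence everywhere.

Within a model with finitely many parameters, finitely many physical data are enough. We use Theorem 2 of Sontag [19]. It states that if $R(\vartheta,u)$ is real-analytic on a product of connected analytic manifolds and $\dim\vartheta=r$, then almost every tuple $u_1,\dots,u_{2r+1}$ has the following property: any two parameters that give the same $R$ at these points give the same $R$ for all $u$.

**Corollary.** *Let $\Lambda_{t,\vartheta}$ be jointly analytic in $t$ and in a parameter $\vartheta$ near a compact box in $\mathbb R^r$. Assume that $a$ is constant and that $\mathcal K_\vartheta\bar\rho\ne0$ throughout the box, for some state $\bar\rho>0$. Then there are a ball $\mathcal U$ around $\bar\rho$ and $t_1>0$ with the following property. For almost every choice of $2r+1$ pairs $(\rho_j,t_j)\in\mathcal U\times(0,t_1)$, two parameters in the open box with the same values $\tau_{t_j}(\rho_j)$ satisfy the conclusion of Theorem 2.*

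*Proof.* By compactness, $w$ is bounded away from zero near $\bar\rho$. The construction of Section IV C then makes $\tau$ jointly analytic in $(\vartheta,\rho,t)$ for small $\mathcal U$ and $t_1$. Apply Sontag's theorem and then Theorem 2. ∎

For the DJC model, take $\vartheta=(\gamma_0,\lambda,\delta)$ in any compact box with $\gamma_0,\lambda>0$, and $\bar\rho=\mathbb 1/2$. Seven generic values of $\tau^{min}$, or of $\tau^{av}$, then determine $|G(t)|$ and decide whether the evolution is Markovian.

## V. Conclusions

Whether a QSL time determines non-Markovianity depends on the bound. The norm and quantumness bounds are unchanged by mixing with the identity, and this mixing can turn a CP-divisible evolution into one with backflow. Each Fisher information bound, on the other hand, fixes the evolution up to a unitary frame, except for a depolarizing qubit. Among the bounds compared in [7], $\tau^{min}_t$ is therefore the only one that combines the long-time behaviour found there with full information about the memory effects of the dynamical map.

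These results are compatible with the examples of [7–10]. Those show that the size or tightness of a bound, or a restricted family of trajectories, does not reveal non-Markovianity. The information lies in how the Fisher information bounds vary over an open set of initial states.

Theorem 2 and its corollary are uniqueness statements for exact data. They rely on finite dimension and on analyticity in time. Stability under noise and the case of non-analytic driving are not addressed here.

## References

[1] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).

[2] N. Margolus and L. B. Levitin, Physica D **120**, 188 (1998).

[3] M. M. Taddei, B. M. Escher, L. Davidovich and R. L. de Matos Filho, Phys. Rev. Lett. **110**, 050402 (2013).

[4] S. Deffner and E. Lutz, Phys. Rev. Lett. **111**, 010402 (2013).

[5] J. Jing, L.-A. Wu and A. del Campo, Sci. Rep. **6**, 38149 (2016).

[6] Z.-Y. Xu, S. Luo, W. L. Yang, C. Liu and S. Zhu, Phys. Rev. A **89**, 012307 (2014).

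[7] N. Mirkin, F. Toscano and D. A. Wisniacki, Phys. Rev. A **94**, 052125 (2016); arXiv:1609.04396.

[8] J. Teittinen, H. Lyyra and S. Maniscalco, New J. Phys. **21**, 123041 (2019); arXiv:1907.05923.

[9] J. Teittinen and S. Maniscalco, Entropy **23**, 331 (2021); arXiv:2101.11900.

[10] J. Cai, A. Govindarajan and M. Junge, *The Hidden Nature of Non-Markovianity*, arXiv:2602.17631 (2026).

[11] Á. Rivas, S. F. Huelga and M. B. Plenio, Phys. Rev. Lett. **105**, 050403 (2010).

[12] H.-P. Breuer, E.-M. Laine and J. Piilo, Phys. Rev. Lett. **103**, 210401 (2009).

[13] H.-P. Breuer and F. Petruccione, *The Theory of Open Quantum Systems* (Oxford University Press, 2002).

[14] H.-P. Breuer, G. Amato and B. Vacchini, New J. Phys. **20**, 043007 (2018); arXiv:1712.06719.

[15] M. J. W. Hall, J. D. Cresser, L. Li and E. Andersson, Phys. Rev. A **89**, 042120 (2014).

[16] G. Frobenius, Sitzungsber. Preuss. Akad. Wiss. Berlin, 994 (1897).

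[17] M. Hübner, Phys. Lett. A **163**, 239 (1992).

[18] Å. Ericsson, J. Phys. A **38**, L725 (2005).

[19] E. D. Sontag, J. Nonlinear Sci. **12**, 553 (2002); arXiv:math/0111135.
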